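# The Erdős–Jabotinsky conjecture is false: the error term for Tchoukaillon numbers and the Flavius Josephus sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1958 Erdős and Jabotinsky proved that the $n$th Tchoukaillon number is $n^2/\pi+O(n^{4/3})$, and conjectured that the error is $O(n)$. We show that the conjectured bound fails for almost all $n$, and we prove an asymptotic formula for the mean square of the error. We also lower the exponent $4/3$ to $110/97+\varepsilon$. The same results hold for the sieve of Flavius Josephus.

## 1. Introduction

Start with $n$ and round up successively to a multiple of $n-1,n-2,\dots,1$. The result is the *Tchoukaillon number* $s_0(n)$. The sequence $1,2,4,6,10,12,18,22,\dots$ arises both from a sieve [EJ] and from Mancala solitaire [BL].

Its companion is the *sieve of Flavius Josephus*. From the positive integers delete every second one, then every third survivor, then every fourth, and so on. The survivors are $s_1(n)=1,3,7,13,19,27,\dots$.

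**Previous results.** Erdős and Jabotinsky [EJ] and Andersson [A] proved, respectively,
$$s_0(n)=\frac{n^2}{\pi}+O(n^{4/3}),\qquad s_1(n)=\frac{\pi n^2}{4}+O(n^{4/3}).$$
Erdős and Jabotinsky [EJ, p. 121] conjectured that
$$s_0(n)=n^2/\pi+O(n).\tag{1}$$
Broline and Loeb [BL, Theorem 9] published a proof of (1). In 2021 Knuth [K] pointed out a gap in their treatment of the error terms, although (1) is still quoted as a theorem. In 2026 Li [L] extended the estimate with exponent $4/3$ to the Tchoukaillon array, whose two edges are $s_0$ and $s_1$, and conjectured that the exponent can be lowered to $1$. I know of no valid earlier improvement of $4/3$ for either sequence.

**New results.** Fix $\sigma\in\{0,1\}$ and write $s=s_\sigma$. Put $\gamma=1/\sqrt\pi$ if $\sigma=0$, and $\gamma=\sqrt\pi/2$ if $\sigma=1$. Let
$$D(n)=\sqrt{s(n)}-\gamma n .$$

**Theorem 1.** *As $N\to\infty$,*
$$\frac1N\sum_{N\le n<2N}D(n)^2=\frac{\log N}{60}+O\big(\sqrt{\log N}\,(\log\log N)^2\big).$$
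*Consequently*
$$\sum_{n\le N}\Big(s_0(n)-\frac{n^2}\pi\Big)^2\sim\frac{N^3\log N}{45\pi},\qquad \sum_{n\le N}\Big(s_1(n)-\frac{\pi n^2}4\Big)^2\sim\frac{\pi N^3\log N}{180}.$$

Thus the error is $\Omega(n\sqrt{\log n})$, and both (1) and [BL, Theorem 9] are false. A uniform estimate with exponent $1$ for the array fails on both edges.

**Theorem 2.** *For every $C>0$, the set of $n$ with $|s(n)-\gamma^2n^2|\le Cn$ has density zero. Moreover, $(s(n)-\gamma^2n^2)/n$ is unbounded above and below.*

**Theorem 3.** *If $(\kappa,\kappa+\frac12)$ is an exponent pair with $\kappa>0$, then*
$$s(n)=\gamma^2n^2+O\big(n^{1+\kappa/(1+\kappa)}\log n\big).$$
*In particular, the error is $O(n^{110/97+\varepsilon})$, where $110/97=1.134\ldots$.*

The exponent pair conjecture would give $O(n^{1+\varepsilon})$. We do not determine the maximal order of the error.

**Method.** Bordellès [B] breaks the trivial barrier for sums $\sum f(\lfloor x/n\rfloor)$ as follows. He cuts the sum as in the hyperbola method and sums one part over the level sets of the quotient. He then treats the resulting sawtooth sums by Vaaler's approximation and exponent pairs.

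We apply this scheme to iterated quotients, where the trivial barrier is $4/3$. Level sets were already used for these sequences in [BL] and [L], and [L] has a nearest-integer recurrence similar to (4) below. The new difficulty is feedback: each sawtooth has an argument that depends on all the earlier ones. We remove the feedback by a monotonicity argument, first pointwise and then in mean square.

**Notation.** Put $e(t)=e^{2\pi it}$, $\psi(t)=\{t\}-\frac12$, and
$$\phi(t)=\psi(\tfrac12-t)=\lceil t-\tfrac12\rceil-t .$$
The Fourier series of $\phi$ is $\sum_{h\ge1}(-1)^h\sin(2\pi ht)/(\pi h)$.

Throughout, $N$ is a large integer, $L=\log N$, $x\in[N,2N)$ and $n=\lfloor x\rfloor$. For a function of $x$ or $n$, put $\|f\|_p^p=N^{-1}\int_N^{2N}|f|^p\,dx$.

A *block of size $J$*, where $J\ge4$ is a power of $2$, is a set of at most $J/4$ consecutive integers in $[J,2J)$. Any interval of integers $\ge4$ splits into at most four blocks of each size.

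## 2. Standard tools

**(T1) Vaaler's approximation** [V; GK, Appendix]. For each integer $H_1\ge1$,
$$\Big|\psi(t)+\sum_{1\le h\le H_1}\Phi\Big(\frac h{H_1+1}\Big)\frac{\sin2\pi ht}{\pi h}\Big|\le\sum_{|h|\le H_1}b_he(ht),$$
where $0\le\Phi\le1$, $\Phi(u)=1+O(u^2)$ and $b_h\ll1/H_1$.

**(T2) Exponent pairs** [GK, Chapters 3–4]. Fix $c>0$. Suppose that on $[J,2J]$, for each $r\ge1$, the $r$th derivative of $f$ is $1+O_r(1/J)$ times that of $F(t/J)^{-c}$. Then, for any subinterval $I$ and any real $\beta$,
$$\sum_{j\in I}\psi(\beta-f(j))\ll (F^\kappa J^{\kappa+1/2})^{1/(1+\kappa)}+J/F .$$
Indeed, (T1) gives the bound $J/H_1+(H_1F)^\kappa J^{1/2}+J/F$, and one optimizes $H_1$. We may take $\kappa=1/6$, or $\kappa=13/84+\varepsilon$ by Bourgain [Bo, Theorem 6]. We also use the first and second derivative tests [GK, Theorems 2.1 and 2.2].

**(T3) Mean values.** If $|c_r|\le1$, then over any interval of length $O(T)$,
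$$\int\Big|\sum_r c_re(\lambda_ry)\Big|^2dy\ll T\,\#\{(r,r'):|\lambda_r-\lambda_{r'}|\le1/T\}.$$
This follows by majorizing with Fejér kernels. If the $\lambda_r$ are $\delta$-separated, the integral over an interval of length $T$ equals $(T+O(1/\delta))\sum|c_r|^2$, for arbitrary $c_r$ [MV].

**(T4) Spacing** [FI, Lemma 1]. Fix $c\ne0$. The number of integers $h,h'\in[H,2H)$ and $m,m'\in[M,2M)$ with $|h/h'-(m/m')^c|<\Delta$ is
$$\ll HM\log(2HM)+\Delta H^2M^2.$$

**(T5) Sobolev's inequality.** For smooth $f$ and $p\in\{2,4\}$,
$$\sup_{|u|\le U}|f(y+u)|^p\ll\int_{y-U}^{y+U}\big(U^{-1}|f|^p+|f|^{p-1}|f'|\big).$$

## 3. A hyperbola decomposition

Set $m_n=1$ if $\sigma=0$, and $m_n=n$ if $\sigma=1$. For $k=n-1,\dots,1$ put
$$d_k=\lceil m_{k+1}/k\rceil,\qquad m_k=m_{k+1}+d_k-\sigma .$$
Then $s(n)=m_1$. For $\sigma=0$, the number $km_k$ is the value after rounding to a multiple of $k$. For $\sigma=1$, the number $m_k$ is the position of $s_1(n)$ just before every $(k+1)$th survivor is deleted.

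The $d_k$ are positive and nonincreasing in $k$. Define
$$k_j=1+\#\{1\le k<n:d_k>j\},$$
so that $d_k>j$ exactly when $k<k_j$. For $j\ge1$ put
$$\nu=j-\frac\sigma2,\qquad \mu_j=4\nu+1,\qquad a_j=\frac{\Gamma(\nu+1/2)}{\Gamma(\nu+1)},\qquad w_j=\frac1{(2\nu+1)a_j}.$$
Both $a_j$ and $w_j$ decrease, and
$$a_{j+1}/a_j=(2\nu+1)/(2\nu+2).\tag2$$
Stirling's series gives
$$a_j=\frac2{\sqrt{\mu_j}}\Big(1-\frac1{4\mu_j^2}+O(\mu_j^{-4})\Big),\qquad w_j=\mu_j^{-1/2}+O(j^{-3/2}).\tag3$$

**Lemma 4.** *Let $b=\frac14-\frac\sigma2$. There are real sequences $(y_j)_{j\ge1}$ and $(z_k)_{1\le k\le n}$ such that*
$$y_1=\gamma(n+1-\sigma/2),\qquad y_{j+1}=y_j+w_j\phi(a_jy_j),\tag4$$
$$z_1=s(n),\qquad z_k=z_{k+1}+k\,\psi\Big(b-\frac{z_{k+1}}{k(k+1)}\Big),\tag5$$
$$k_j=a_jy_j+O(1),\qquad z_{k_j}=y_j^2\big(1+O(j^{-2})\big)+O(j+k_j).\tag6$$

*Proof.* Summing the $d_l$ by level sets gives
$$m_k=n+(1-\sigma)(1-k)+\sum_{i\ge1}\max(k_i-k,0).$$
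Put $C_j=n+1-\sigma/2+\sum_{1\le i<j}k_i$. At $k=k_j$ the identity becomes
$$m_k-jk=C_j-2\nu k-\sigma/2.\tag7$$
We have $m_k\ge j(k-1)+1$, because $d_{k-1}>j$. We also have $m_k\le jk+j-\sigma$, because $d_k\le j$. (If $k=1$ or $k=n$, the corresponding inequality is immediate.) Hence $-\nu<C_j-2\nu k\le\nu$, which means that
$$k_j=\frac{C_j}{2\nu}+\epsilon,\qquad \epsilon=\phi\Big(\frac{C_j}{2\nu}\Big).$$
Define $y_j=C_j/(2\nu a_j)$. Then (4) follows from (2) and $C_{j+1}=C_j+k_j$.

Define $z_k=km_k+bk(k-1)$. Then (5) follows from
$$km_k=(k+1)m_{k+1}+k\{-m_{k+1}/k\}-\sigma k.$$

Finally, at $k=k_j$, equation (7) gives $m_k=jk-2j\epsilon+O(1)$. So
$$z_k=(j+b)(k-\epsilon)^2+O(j+k).$$
Since $j+b=\mu_j/4$ and $k-\epsilon=a_jy_j$, (3) gives (6). ∎

We cut at
$$J_*=\lfloor N^{2/3}L^4\rfloor,\qquad K_*=k_{J_*}.$$
Trivially $y_j=\gamma n+O(\sqrt j)$. By (6),
$$K_*\ll N^{2/3}L^{-2},\qquad z_{K_*}=y_{J_*}^2+O(N).\tag8$$
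Also $z_k=z_{K_*}+O(N^{4/3})$ for $k\le K_*$.

## 4. Freezing the argument: proof of Theorem 3

**Lemma 5.** *Let $x_{i+1}=x_i+p_i\psi(\beta-q_ix_i)$ for $0\le i<r$, where $p_i,q_i>0$ and $\eta=\sum p_iq_i\le\frac14$. Put*
$$V(y;t)=\sum_{i<t}p_i\psi(\beta-q_iy),\qquad \Delta=\max_{t\le r}|x_t-x_0|.$$
*Then, for $0\le t\le r$,*
$$V(x_0-\Delta;t)-2\eta\Delta\le x_t-x_0\le V(x_0+\Delta;t)+2\eta\Delta.\tag9$$
*In particular,*
$$\Delta\le2\max_{\pm,\,t}|V(x_0\pm\Delta;t)|.\tag{10}$$

*Proof.* The function $y\mapsto\psi(\beta-q_iy)+q_iy$ is nondecreasing. Compare its values at $x_0-\Delta\le x_i\le x_0+\Delta$, multiply by $p_i$, and sum. This gives (9), and (10) follows since $2\eta\le\frac12$. ∎

Lemma 5 applies on every block to (4), where $p_jq_j\le1/(2j)$. It also applies to (5), read in decreasing order of $k$, where $p_kq_k=1/(k+1)$.

*Proof of Theorem 3.* Put $\theta=\kappa/(1+\kappa)$. By Stirling's formula in a sector and Cauchy's estimates, the function $j\mapsto ya_j$ satisfies (T2) with $c=\frac12$ and $F=y/\sqrt J$. By (10) and partial summation, the oscillation of $y_j$ on a block of size $J$ in $[4,J_*)$ is
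$$\ll J^{-1/2}\big(N^\kappa J^{(1+\kappa)/2}\big)^{1/(1+\kappa)}+J/N\ll N^\theta .$$

For (5), on a block of size $K$ in $[4,K_*)$, apply (T2) with $c=2$ and $F\asymp N^2/K^2$. The oscillation of $z_k$ is
$$\ll (N^{2\kappa}K^{3/2})^{1/(1+\kappa)}+K^4/N^2\ll N^{1+\theta}.$$

Summing over blocks and using (8), we get
$$y_j=\gamma n+O(N^\theta L)\quad(j\le J_*),\qquad z_k=\gamma^2n^2+O(N^{1+\theta}L)\quad(k\le K_*).\tag{11}$$
Take $k=1$. Bourgain's pair gives $\theta=13/97+\varepsilon$. ∎

Below we need (11) only for $\kappa=1/6$, that is, $\theta=1/7$.

## 5. Removing the feedback in mean square

Define
$$X(y)=\sum_{j<J_*}w_j\phi(a_jy).$$

**Proposition 6.** $\|D(n)-X(\gamma x)\|_2\ll1$.

Let $I$ be a block of size $J\le J_*$. Write $A\lesssim B$ for $A\ll B(\log J)^{O(1)}$, uniformly in $N$. Note that $J^{3/2}/N\lesssim1$. Put
$$V_I(y;t)=\sum_{j\in I,\ j<t}w_j\phi(a_jy).$$
For $H\le J$ a power of $2$, a *standard sum* is an expression
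$$S_H(y;t)=\frac1{H\sqrt J}\sum_{H\le h<2H}\ \sum_{j\in I,\ j<t}c_{h,j}\,e(ha_jy),\qquad c_{h,j}\ll1 .$$
We omit $t$ when a sum runs over all of $I$. The $y$-derivative of a standard sum is $H/\sqrt J$ times a standard sum.

By (T1), for each integer $H_1\le J$ there are standard sums $S_H,\tilde S_H$ such that, for all $y$ and $t$,
$$V_I=\operatorname{Re}\sum_{H\le H_1}S_H+O\Big(\frac{\sqrt J}{H_1}+\sum_{H\le H_1}\frac H{H_1}|\tilde S_H|\Big).\tag{12}$$

**Lemma 7.** *Every standard sum satisfies*
$$\frac1N\int_0^{4N}|S_H(y)|^2dy\ll\min\Big\{\frac{|I|}J\Big(1+\frac{J^{3/2}}{HN}\Big),\ \frac{\log J+J^{3/2}/N}H\Big\}.\tag{13}$$
*If $J\le\sqrt N$, then also*
$$\frac1N\int_0^{4N}|S_H(y)|^4dy\ll J^{1/2}.\tag{14}$$

*Proof.* For (13), by (T3) we count the solutions of $|ha_j-h'a_{j'}|\le1/N$. Since $a_j-a_{j+1}\asymp J^{-3/2}$, each triple $(h,h',j)$ allows $O(1+J^{3/2}/(HN))$ values of $j'$. This gives the first bound. By (3), every solution also satisfies
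$$\big|h/h'-(\mu_j/\mu_{j'})^{1/2}\big|\ll\sqrt J/(HN)+J^{-2}.$$
So (T4) gives the second bound.

For (14), let $\mathcal N$ count the quadruples in $[J,2J)$ with
$$|a_{j_1}+a_{j_2}-a_{j_3}-a_{j_4}|\le J^{-2}.$$
Put $g(u)=\sum_{J\le j<2J}e(a_ju)$. Positivity of the Fejér kernel gives $\mathcal N\ll J^{-2}\int_0^{J^2}|g|^4$.

For $u\le cJ^{3/2}$ with $c$ small, the first derivative test gives $g(u)\ll\min(J,J^{3/2}/u)$. For $cJ^{3/2}\le u\le J^2$, the second derivative test gives $g(u)\ll J^{3/4}$, while (T3) gives $\int_0^{J^2}|g|^2\ll J^3$. Each range therefore contributes $O(J^{9/2})$ to $\int|g|^4$, and $\mathcal N\ll J^{5/2}$. (This is an analogue of the Konyagin–Garaev bound for convex sequences.)

For fixed $h$, apply (T3) to the square of the sum over $j$, using $1/N\le J^{-2}$. Minkowski's inequality in $h$ then gives (14). ∎

Next we insert suprema. Detecting the condition $j<t$ by a Fourier integral bounds $\max_t|S_H(y;t)|$ by an integral of absolute values of complete standard sums. The weight has total mass $O(\log J)$ and does not depend on $y$.

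For $1\le U\ll\sqrt J$, sum (T5) over the points $\gamma n$. The intervals overlap $O(U)$ times, so Lemma 7 and Hölder's inequality give
$$\Big\|\sup_{|u|\le U}\max_t|S_H(\gamma n+u;t)|\Big\|_p\lesssim\Big(1+\frac{UH}{\sqrt J}\Big)^{1/p}\times
\begin{cases}\min(|I|/J,\,1/H)^{1/2},&p=2,\\ J^{1/8},&p=4,\ J\le\sqrt N.\end{cases}\tag{15}$$

Let $U_0=J^{9/20}$, and let $c_0$ be a large absolute constant. Define the following functions of $n$:
$$A_I=\max_t|V_I(\gamma n;t)|,\qquad W_I=\sup_{|u|\le c_0\sqrt J}\max_t|V_I(\gamma n+u;t)|,$$
$$B_I=\sup_{|u|\le3U_0}\max_t|V_I(\gamma n+u;t)-V_I(\gamma n;t)|.$$

**Lemma 8.** *We have*
$$\|A_I\|_2\lesssim(|I|/J)^{1/2}+J^{-1/4},\qquad \|B_I\|_2\lesssim J^{-1/40}.$$
*If $J\le\sqrt N$, then $\|W_I\|_4\lesssim J^{1/5}$.*

*Proof.* For $A_I$, use (12) with $H_1=J$ and (15) with $U=1$.

For $W_I$, take $H_1=\lceil J^{3/10}\rceil$. The resulting bound is $\sqrt J/H_1+H_1^{1/4}J^{1/8}\ll J^{1/5}$.

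For $B_I$, take $H_1=J$. If $H>J^{1/20}$, then (15) bounds the contribution of $S_H$ by $\lesssim(U_0/\sqrt J)^{1/2}=J^{-1/40}$. If $H\le J^{1/20}$, use the mean value theorem and apply (15) to the derivative. This gives $\lesssim U_0(H/\sqrt J)H^{-1/2}\le J^{-1/40}$. By (15) again, the error terms in (12) contribute $\lesssim J^{-1/40}$. ∎

*Proof of Proposition 6.*

**Step 1: the sequence $y_j$.** For a block $I=[j_0,j_1)\subset[4,J_*)$ of size $J$, put
$$E_I=y_{j_1}-y_{j_0}-V_I(\gamma n),\qquad G=\max_{j\le j_1}|y_j-\gamma n|.$$
We claim that
$$\|E_I\|_2\lesssim J^{-1/120}.\tag{16}$$

First consider those $n$ with $G>U_0$. If $J>\sqrt N$ there are none, by (11). If $J\le\sqrt N$, then (10) and the bound $y_j=\gamma n+O(\sqrt j)$ give $G\ll1+\sum W_{I'}$, where the blocks $I'$ partition $[4,j_1)$. So $\|G\|_4$ and $\|E_I\|_4$ are both $\lesssim J^{1/5}$. Hence
$$\|E_I\mathbf 1_{G>U_0}\|_2\le U_0^{-1}\|E_I\|_4\|G\|_4\lesssim J^{-1/20}.$$

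Now suppose $G\le U_0$. Split $I$, independently of $n$, into at most $R=\lceil J^{1/60}\rceil$ blocks $I'$ of length $O(J/R)$. Apply Lemma 5 on each $I'$. Here $\eta\ll1/R$, and the points $x_0\pm\Delta$ lie within $3U_0$ of $\gamma n$. Thus
$$\Delta\le2(A_{I'}+B_{I'}),\qquad |E_{I'}|\le B_{I'}+2\eta\Delta\ll B_{I'}+A_{I'}/R .$$
Since $E_I=\sum E_{I'}$, Lemma 8 gives
$$\|E_I\mathbf 1_{G\le U_0}\|_2\lesssim RJ^{-1/40}+R^{-1/2}\ll J^{-1/120}.$$
This proves (16).

We also have $|V_I(\gamma x)-V_I(\gamma n)|\le B_I$. The bounds for $E_I$ and $B_I$ are summable over powers of two $J$, so
$$\|y_{J_*}-\gamma n-X(\gamma x)\|_2\ll1.\tag{17}$$

**Step 2: the sequence $z_k$.** Let $K\ll N^{2/3}L^{-2}$ be a power of two, and put $U=N^{6/5}$. By (10) and (11), the total contribution to (5) of the indices $k\in[K,2K)$ with $k<K_*$ is
$$\ll 1+\sup_{|u|\le U}\max_{t\le2K}\Big|\sum_{K\le k<t}k\,\psi\Big(b-\frac{\gamma^2n^2+u}{k(k+1)}\Big)\Big|.$$
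Apply (T1) with $H_1=K$, and remove the maximum over $t$ as before, at the cost of a factor $L$. Apart from an error $O(K)$, we are left with $O(L)$ sums
$$f(z)=\frac KH\sum_{H\le h<2H}\ \sum_{K\le k<2K}c_{h,k}\,e\Big(\frac{hz}{k(k+1)}\Big),\qquad H\le K,\quad c_{h,k}\ll1 .$$
If two of these frequencies differ by at most $N^{-2}$, then
$$\Big|\frac h{h'}-\Big(\frac{2k+1}{2k'+1}\Big)^2\Big|\ll\frac{K^2}{HN^2}+\frac1{K^2}.$$
By (T4) there are $O(HKL)$ such pairs. So (T3) shows that $f$ has mean square $O(K^3L/H)$ on $[0,4N^2]$. The same holds for $(K^2/H)f'$.

The points $\gamma^2n^2$ are $\gg N$ apart. Therefore (T5) gives
$$\Big\|\sup_{|u|\le U}|f(\gamma^2n^2+u)|\Big\|_2^2\ll\frac{K^3L}H\Big(1+\frac{UH}{K^2}\Big)\ll L(K^3+UK).$$
Summing over $H$ and $K$, we obtain
$$\|z_1-z_{K_*}\|_2\ll L^{5/2}\big(NL^{-3}+N^{14/15}\big)\ll N .$$
By (8), $\|s(n)-y_{J_*}^2\|_2\ll N$. Since $y_{J_*}\asymp N$, it follows that $\|\sqrt{s(n)}-y_{J_*}\|_2\ll1$. Together with (17), this proves the proposition. ∎

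## 6. Proof of Theorem 1

In this section $y=\gamma x$, $\ell=\log L$, $P=L^{100}$, and $H_0\asymp L^8$ is a power of two.

**Step 1: truncation.** Use (12) with $H_1=J$. Since $J^{3/2}/N\le L^6$, the second bound in (13) shows that the terms with $H\ge H_0$ have total $L^2$ norm $O(1/L)$.

Each term with $H<H_0$ has norm $O(1)$. If $H\ge cJ^{3/2}/N$, with $c$ a small constant, this is the first bound in (13). Otherwise, the coefficients in (12) depend on $j$ only through the monotone factor $w_j$, and the first derivative test gives the pointwise bound $O(J/N)$.

Hence $\|V_I\|_2\ll\ell$ for every block. For $J\ge P/2$, the error term in (12) has norm $O(L^3J^{-1/2})$, and replacing $\Phi$ by $1$ for $h<H_0$ costs $O(H_0^2J^{-3/2})$.

Put
$$\mathcal R_1=[P,\ N^{2/5}/P],\qquad \mathcal R_2=[N^{2/5}P,\ N^{2/3}/P].$$
The other indices $4\le j<J_*$ fill $O(\ell)$ blocks. Using (3) for $w_j$, we conclude that $X(y)$ differs by $O(\ell^2)$ in norm from
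$$\sum_{j\in\mathcal R_1\cup\mathcal R_2}\ \sum_{h<H_0}\frac{(-1)^h}{\pi h\sqrt{\mu_j}}\sin(2\pi ha_jy).\tag{18}$$

**Step 2: spacing.** Take distinct pairs $(h,j)$ and $(h',j')$ in (18), with $\mu=\mu_j\le\mu'=\mu_{j'}$. Put $\lambda=2h/\sqrt\mu$ and $\lambda'=2h'/\sqrt{\mu'}$. By (3),
$$ha_j=\lambda\big(1-\tfrac14\mu^{-2}+O(\mu^{-4})\big).$$
There are three cases.

* If $\mu'>4H_0^2\mu$, then $\lambda'\le\lambda/2$. So each of $\lambda,ha_j$ exceeds each of $\lambda',h'a_{j'}$ by $\gg\mu^{-1/2}$. This covers all pairs with $j\in\mathcal R_1$ and $j'\in\mathcal R_2$.
* Suppose $\mu'\le4H_0^2\mu$ and $\lambda\ne\lambda'$. Then $|\lambda^2-\lambda'^2|\ge4/(\mu\mu')$, so $|\lambda-\lambda'|\ge H_0^{-1}\mu'^{-3/2}$. The corrections $ha_j-\lambda$ and $h'a_{j'}-\lambda'$ are $O(H_0^6\mu'^{-5/2})$, which is negligible in comparison since $\mu'\ge P$.
* If $\lambda=\lambda'$, then $\mu'/\mu=(h'/h)^2\ge1+1/H_0$. Hence $|ha_j-h'a_{j'}|\gg H_0^{-1}\mu^{-5/2}$.

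Consider the frequencies $ha_j$ with $j\in\mathcal R_1$, the distinct values of $\lambda$ with $j\in\mathcal R_2$, and the negatives of all these. By the three cases, they are separated by at least $L/N$.

For $j\in\mathcal R_2$ we have $N|ha_j-\lambda|\ll H_0P^{-5/2}$. Fix $h$, expand $e((ha_j-\lambda)y)$ in its Taylor series, and apply (T3) to each term. This shows that replacing $ha_j$ by $\lambda$ on $\mathcal R_2$ changes (18) by $O(\ell\sqrt L\,H_0P^{-5/2})=O(1)$ in norm.

By (T3), the modified sum has mean square $(1+O(1/L))(\Sigma_1+\Sigma_2)$, where
$$\Sigma_1=\frac1{2\pi^2}\sum_{j\in\mathcal R_1}\sum_{h<H_0}\frac1{h^2\mu_j},\qquad 
\Sigma_2=\frac1{2\pi^2}\sum_{\substack{j,j'\in\mathcal R_2,\ h,h'<H_0\\h^2\mu_{j'}=h'^2\mu_j}}\frac{(-1)^{h+h'}}{hh'\sqrt{\mu_j\mu_{j'}}}.$$

**Step 3: the constant.** First,
$$\Sigma_1=\frac1{12}\cdot\frac14\cdot\frac{2L}5+O(\ell)=\frac L{120}+O(\ell).$$

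In $\Sigma_2$ write $h=gp$ and $h'=gq$ with $(p,q)=1$. Then $\mu_j=p^2v$ and $\mu_{j'}=q^2v$, where $p,q$ are odd and $v\equiv1-2\sigma\pmod4$. In particular the sign is $+1$. For each admissible $p,q$, the sum of $1/v$ is
$$\tfrac14\big(\tfrac23-\tfrac25\big)L+O(\ell)=L/15+O(\ell).$$
Moreover,
$$\sum_{\substack{p,q\text{ odd}\\(p,q)=1}}\frac1{p^2q^2}=\frac{(\pi^2/8)^2}{\pi^4/96}=\frac32 .$$
The terms with $g\max(p,q)\ge H_0$ contribute $O(H_0^{-1/2})$ to $\sum(gpq)^{-2}$. Hence
$$\Sigma_2=\frac1{2\pi^2}\cdot\frac{\pi^2}6\cdot\frac32\cdot\frac L{15}+O(\ell)=\frac L{120}+O(\ell).$$

Proposition 6 now gives $\|D\|_2=\sqrt{L/60}+O(\ell^2)$, which is the first assertion.

Summing over dyadic ranges gives $\sum_{n\le N}D(n)^2\sim N\log N/60$. By Theorem 3,
$$s(n)-\gamma^2n^2=(2\gamma+o(1))\,nD(n).\tag{19}$$
Partial summation gives $\sum_{n\le N}(s(n)-\gamma^2n^2)^2\sim\gamma^2N^3\log N/45$. ∎

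## 7. Proof of Theorem 2

The numbers $\alpha_j=\gamma a_j$ are rational. By (2), their $2$-adic valuations $v_2(\alpha_j)$ are strictly monotone in $j$.

Let $M$ be a large integer and let $J_0\ge M^3$ be a power of two. Define
$$\xi_j(x)=w_j\big(\phi(\alpha_j(x+M))-\phi(\alpha_jx)\big),\qquad Z=\sum_{j<J_0}\xi_j .$$
Let $Q$ be a common denominator of the $\alpha_j$ with $j<J_0$. Let $\mathbb E$ denote the mean over $x\in\mathbb R/Q\mathbb Z$, and put $\Lambda^2=\sum_{j<J_0}\mathbb E\xi_j^2$.

**Lemma 9.** *As $M\to\infty$, we have $\Lambda\to\infty$, and $Z/\Lambda$ tends in distribution to a standard Gaussian.*

*Proof.* As a function of $\alpha_jx$ modulo $1$, the quotient $\xi_j/w_j$ is a bounded step function with mean zero and at most two jumps. One computes
$$\mathbb E\xi_j^2=w_j^2\{M\alpha_j\}(1-\{M\alpha_j\}).$$
On a dyadic range of $j$ inside $[M,M^{3/2}]$, the sequence $M\alpha_j$ crosses $\gg M^{1/4}$ unit intervals. Its steps are comparable to each other and of size $O(M^{-1/2})$. So a positive proportion of its fractional parts lie in $[\frac14,\frac34]$. Hence $\Lambda^2\gg\log M$.

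For the limit law we use a characteristic function argument in the style of Stein and Tikhomirov. Order the indices $j<J_0$ by decreasing $v_2(\alpha_j)$, and write $i\prec j$ if $i$ comes earlier. Fix a large $j$ and put $p=\lfloor j^{1/10}\rfloor$.

Let $\mathcal F_d$ be the $\sigma$-algebra generated by the $\alpha_ix\bmod1$ with $i\prec j$ and $|i-j|>d$. Let $Y_d$ be the sum of the corresponding $\xi_i$. If $Q'$ is the odd part of $Q$, then translation of $x$ by
$$T_d=Q'\,2^{-v_2(\alpha_j)-d}$$
fixes every $\mathcal F_d$-measurable function.

The number $T_p\alpha_j$ has exact denominator $2^p$. Averaging over multiples of $T_p$ gives
$$\mathbb E(\xi_j\mid\mathcal F_p)\ll2^{-p},\qquad \mathbb E(\xi_j^2\mid\mathcal F_p)=\mathbb E\xi_j^2+O(2^{-p}).\tag{20}$$

Now let $i\prec j$ with $|i-j|\le p$. By (2), $\alpha_i/\alpha_j=A/A'$ with positive integers $A,A'\le(3j)^p$, and $0<|A/A'-1|\ll p/j$. For integers $(h,h')\ne(0,0)$ with $|h|,|h'|\le\sqrt j$, it follows that $hA+h'A'\ne0$. Therefore
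$$v_2(h\alpha_i+h'\alpha_j)\le v_2(\alpha_j)+O(p\log j)<v_2(\alpha_j)+p^2 .$$
So $T_{p^2}(h\alpha_i+h'\alpha_j)\notin\mathbb Z$, and $e((h\alpha_i+h'\alpha_j)x)$ has conditional mean zero given $\mathcal F_{p^2}$.

By the Erdős–Turán–Koksma inequality [DT, Theorem 1.21], the conditional law of $(\alpha_ix,\alpha_jx)$ modulo $1$ has discrepancy $O(j^{-1/2})$. Hence
$$\mathbb E(\xi_i\xi_j\mid\mathcal F_{p^2})\ll j^{-3/2}.\tag{21}$$

Let $|\tau|\le1$. We have $Y_0-Y_p\ll pj^{-1/2}$ and $Y_p-Y_{p^2}\ll p^2j^{-1/2}$. Expanding $e(\tau(Y_0-Y_p))$ to first order and using (20) and (21), we find
$$|\mathbb E\,\xi_je(\tau Y_0)|\ll|\mathbb E\,\xi_je(\tau Y_p)|+\sum_{\substack{i\prec j\\|i-j|\le p}}|\mathbb E\,\xi_i\xi_je(\tau Y_{p^2})|+p^3j^{-3/2}\ll j^{-6/5}.$$
Similarly,
$$\mathbb E\,\xi_j^2e(\tau Y_0)=\mathbb E\xi_j^2\cdot\mathbb E\,e(\tau Y_0)+O(pj^{-3/2}).$$
Expanding $e(\tau\xi_j)$ to second order now gives
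$$\mathbb E\,e(\tau(Y_0+\xi_j))=\exp(-2\pi^2\tau^2\mathbb E\xi_j^2)\,\mathbb E\,e(\tau Y_0)+O(|\tau|j^{-6/5}).$$
This also holds trivially for bounded $j$. Iterating over all $j$ in our order yields
$$\mathbb E\,e(\tau Z)=\exp(-2\pi^2\tau^2\Lambda^2)+O(|\tau|),$$
uniformly in $M$. Replace $\tau$ by $\tau/\Lambda$ and apply Lévy's continuity theorem. ∎

*Proof of Theorem 2.* By (19), it suffices to prove the corresponding statements for $D(n)$.

Fix $M$ and let $N\to\infty$. The terms with $j\ge J_0$ contribute at most $2\sum B_I$ to $|X(\gamma(x+M))-X(\gamma x)|$, where the blocks $I$ partition $[J_0,J_*)$. By Lemma 8 and Proposition 6, the function
$$D(n+M)-D(n)-Z(x)$$
has mean square $O(1)$ on $[N,2N-M)$, with a constant independent of $M$.

Since $Z$ is periodic, Lemma 9 and Chebyshev's inequality show that
$$\delta(M):=\limsup_{N\to\infty}\frac1N\#\{N\le n<2N:\ |D(n+M)-D(n)|\le2C\}$$
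tends to $0$ as $M\to\infty$.

Let $\mathcal A=\{n:|D(n)|\le C\}$ and $\delta=\limsup_N N^{-1}\#(\mathcal A\cap[N,2N))$. The Cauchy–Schwarz inequality, applied to $\sum_{r=1}^R\mathbf 1_{\mathcal A}(n+rM)$, gives
$$R^2\delta^2\le R+\sum_{r\ne r'}\delta(|r-r'|M).$$
Let $M\to\infty$ and then $R\to\infty$. We get $\delta=0$, so $\mathcal A$ has density zero.

It follows that the mean of $|D|$ on $[N,2N)$ tends to infinity. On the other hand, $\phi$ has mean zero, so the mean of $X(\gamma x)$ is
$$\ll\sum_{j<J_*}\frac{w_j}{Na_j}\ll\frac{J_*}N\ll1.$$
By Proposition 6, the mean of $D$ is $O(1)$. Hence $D$ is unbounded both above and below. ∎
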